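\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQQ}{\hat{\mathbb{Q}}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\RG}[1]{\hat\Gamma_{#1}}
\newcommand{\llangle}{\langle\langle}
\newcommand{\rrangle}{\rangle\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}

\begin{document}

\title[Simple loops on 2-bridge spheres and real Markoff maps]
{Homotopically trivial simple loops on 2-bridge spheres:
A proof by real Markoff maps}
\author{Claude}
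\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee and Sakuma used small cancellation theory to decide which simple loops
on the bridge sphere of a 2-bridge link are null-homotopic in the complement,
and so to classify the upper-meridian-pair-preserving epimorphisms between
2-bridge link groups. We give a short proof of both results,
based on the trace identity in $\SL(2,\RR)$ and a continuity argument
in one real parameter.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a link $K$ in $S^3$, write $G(K)=\pi_1(S^3-K)$.
Ohtsuki, Riley and Sakuma \cite{ORS} obtained many epimorphisms between
the groups of 2-bridge links by producing simple loops on the bridge sphere
which become trivial in $G(K)$.
Their work left the following question open \cite[Question~9.1(2)]{ORS}.

\begin{question}
Does their construction give every essential simple loop on the bridge sphere
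of a 2-bridge link $K$ that is null-homotopic in $S^3-K$?
\end{question}

Lee and Sakuma \cite{LS} proved that it does.
Their theorem was later used in a variation of McShane's identity \cite{LS2}
and in the classification of epimorphisms between 2-bridge knot groups
\cite{ALSS}.
The proof in \cite{LS} analyzes the relator of a one-relator presentation
by induction on continued fractions, lists its pieces to verify the conditions
$C(4)$ and $T(4)$, and applies the curvature formula to van Kampen diagrams.
A second induction turns the resulting condition on subwords into a condition
on slopes. Kim and Lee \cite{KL} simplified the two inductions while retaining
the analysis of pieces and diagrams. Theirs is the simplest earlier proof
known to us.

The proof given here needs none of these steps.
We move the question to the once-punctured torus and consider
one explicit family of representations of its fundamental group in $\SL(2,\RR)$.
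We lower the parameter for as long as a certain finite list of traces
stays non-negative. At the last such value the relations of the link hold,
and a whole interval of slopes is represented by hyperbolic matrices
(Theorem~\ref{thm:key}).
Apart from van Kampen's theorem and the elementary properties of the Farey
tessellation, we quote only Nielsen's description of the bases of a free group
of rank two.

Several ingredients are borrowed.
The passage between the 4-times punctured sphere and the once-punctured torus
is standard in this subject \cite{ASWY,ORS,LS2}.
Lemma~\ref{lem:orbit} is a torus version of \cite[Proposition~4.6]{ORS}.
Lemmas~\ref{lem:symmetry} and~\ref{lem:reduction}, and the deduction of the
second main theorem from the first, follow \cite{LS}; we prove them again.
Markoff maps and the growth principle in Lemma~\ref{lem:growth} are due to
Bowditch \cite{Bo}, and were developed for general and for real characters
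in \cite{Go,TWZ}.
The traces in our family are specializations of polynomials studied by
Chesebro \cite{Ch}.
The device of taking the Fricke invariant large, so that adjacent traces cannot
all be small, is familiar from Raymond's work on Sturmian Hamiltonians
(see \cite{BBBRT}).
What we believe to be new is Theorem~\ref{thm:key} and its use
in place of small cancellation theory.

\section{Main result}

Let $H$ be the group of transformations $\zeta\mapsto\pm\zeta+2\lambda$
of $\RR^2$, where $\lambda\in\ZZ^2$.
The quotient $S=(\RR^2-\ZZ^2)/H$ is a 4-times punctured sphere.
We write a slope $s\in\QQQ=\QQ\cup\{\infty\}$ in lowest terms as $q/p$
with $p\ge0$ and $\infty=1/0$, and put $\vec s=(p,q)$.
The lines of slope $s$ in $\RR^2-\ZZ^2$ project to mutually isotopic simple
loops $\alpha_s$, and these represent all essential simple loops in $S$.
We use the same symbol for a loop and for an element of the fundamental group
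that it determines up to conjugation and inversion.

Let $(B^3,t(r))$ be the rational tangle of slope $r$.
It is a trivial 2-string tangle with $\partial B^3-t(r)=S$,
in which $\alpha_r$ bounds a disk separating the strings.
The 2-bridge link of slope $r\in\QQQ$ is defined by
$(S^3,K(r))=(B^3,t(\infty))\cup(B^3,t(r))$, and van Kampen's theorem gives
\[
G(K(r))=\pi_1(S)/\llangle\alpha_\infty,\alpha_r\rrangle .
\]

The Farey tessellation $\DD$ has vertex set $\QQQ$, and has an edge
$\langle x,y\rangle$ whenever $(\vec x,\vec y)$ is a basis of $\ZZ^2$.
The slopes of $\vec x\pm\vec y$ are the two vertices \emph{opposite} to this edge,
that is, the third vertices of the triangles containing it.
The reflection in the edge is induced by the linear map
$\vec x\mapsto-\vec x$, $\vec y\mapsto\vec y$.
Let $\RG{r}$ be the group generated by the reflections in all edges
that end at $\infty$ or at $r$.
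We shall prove the following two theorems,
which are \cite[Main Theorems~2.3 and~2.4]{LS}.

\begin{maintheorem}[Lee--Sakuma]\label{main1}
For all $r,s\in\QQQ$, we have $\alpha_s=1$ in $G(K(r))$
if and only if $s\in\RG{r}\{\infty,r\}$.
\end{maintheorem}

\begin{maintheorem}[Lee--Sakuma]\label{main2}
For all $r,s\in\QQQ$, an upper-meridian-pair-preserving epimorphism
$G(K(s))\to G(K(r))$ exists if and only if
$\RG{r}\{\infty,r\}$ contains $s$ or $s+1$.
\end{maintheorem}

In Section~\ref{sec:presentation}, we explain the terms in
Main Theorem~\ref{main2} and reduce it to Main Theorem~\ref{main1},
whose proof is independent of that section.
Section~\ref{sec:torus} transfers the problem to the once-punctured torus,
Section~\ref{sec:markoff} constructs the representations,
and Section~\ref{sec:proof} completes the proof.
Section~\ref{sec:polynomials} records a by-product.

\section{Presentations of 2-bridge link groups}\label{sec:presentation}

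The strings of $t(\infty)$ are parallel, through disjoint disks, to the two arcs
in $\partial B^3$ covered by the vertical lattice lines.
The free group $\pi_1(B^3-t(\infty))$ has a basis $(a,b)$ of meridians
dual to these disks. With suitable orientations, the word $u_s$ representing
$\alpha_s$ is read along a line of slope $s$ as follows:
a crossing of $\{i\}\times(j,j+1)$ from left to right contributes
$a^{(-1)^j}$ if $i$ is even, and $b^{(-1)^j}$ if $i$ is odd.
In particular $u_\infty=1$, and $G(K(r))=\langle a,b\mid u_r\rangle$.

Let $\Theta$ be the group of the eight automorphisms of the free group that take
$(a,b)$ to $(a^{\pm1},b^{\pm1})$ or $(b^{\pm1},a^{\pm1})$, with independent signs.
An epimorphism $G(K(s))\to G(K(r))$ is
\emph{upper-meridian-pair-preserving} if, up to an inner automorphism
of the target, it is induced by an element of $\Theta$.

\begin{lemma}\label{lem:symmetry}
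Four elements of $\Theta$ take $u_s$ to a conjugate of $u_s^{\pm1}$,
and the other four take it to a conjugate of $u_{s+1}^{\pm1}$.
\end{lemma}

\begin{proof}
The translations by $(1,0)$ and $(0,1)$ preserve slopes.
By the reading rule, they replace $(a,b)$ with $(b,a)$ and $(a^{-1},b^{-1})$,
respectively. These two automorphisms generate a subgroup of order four.
The other coset contains $(a,b)\mapsto(a,b^{-1})$, which is the effect of the shear
$(\xi,\eta)\mapsto(\xi,\xi+\eta)$, and the shear adds $1$ to every slope.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main2} assuming Main Theorem~\ref{main1}]
An element $\theta\in\Theta$ induces a homomorphism $G(K(s))\to G(K(r))$,
necessarily onto, exactly when $\theta(u_s)=1$ in $G(K(r))$.
By Lemma~\ref{lem:symmetry}, such a $\theta$ exists exactly when
$u_s=1$ or $u_{s+1}=1$ in $G(K(r))$. Now apply Main Theorem~\ref{main1}.
\end{proof}

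\section{Simple loops on the once-punctured torus}\label{sec:torus}

Let $T=(\RR^2-\ZZ^2)/\ZZ^2$, and let $\beta_s$ be the simple loop in $T$
covered by a line of slope $s$. Its isotopy class depends only on $s$. Put
\[
Q(r)=\pi_1(T)/\llangle\beta_\infty^2,\beta_r^2\rrangle .
\]

\begin{lemma}\label{lem:transfer}
We have $\alpha_s=1$ in $G(K(r))$ if and only if $\beta_s^2=1$ in $Q(r)$.
\end{lemma}

\begin{proof}
The surface $\tilde T=(\RR^2-\ZZ^2)/2\ZZ^2$ covers both $S$ and $T$,
so we may regard $\pi_1(\tilde T)$ as a subgroup of both $\pi_1(S)$ and $\pi_1(T)$.
For a slope $x$, let $C_x\subset\pi_1(\tilde T)$ consist of the elements
freely homotopic to the image of some line of slope $x$, with either orientation.
A segment with displacement $2\vec x$ runs once around such a loop in $\tilde T$,
once around $\alpha_x$ in $S$, and twice around $\beta_x$ in $T$.
Moreover, the deck transformations of both coverings preserve slopes.
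By path lifting, $C_x$ is therefore the set of all conjugates of
$\alpha_x^{\pm1}$ in $\pi_1(S)$, and also the set of all conjugates of
$\beta_x^{\pm2}$ in $\pi_1(T)$.
Hence each of the two conditions says that $C_s$ lies in the subgroup
generated by $C_\infty\cup C_r$.
\end{proof}

The group $\pi_1(T)$ is free on the elements $A=\beta_\infty$ and $B=\beta_0$,
whose classes in $H_1(T)=\ZZ^2$ are $(0,1)$ and $(1,0)$.
An element is \emph{primitive} if it belongs to some basis.
We use the following classical facts (Nielsen \cite{Ni}; see also \cite{OZ}):
\emph{every basis of $H_1(T)$ lifts to a basis of $\pi_1(T)$,
and homologous primitive elements are conjugate.}
Each $\beta_s$ is primitive, being the image of $\beta_0$ under a linear
homeomorphism of $T$. So a primitive element of class $\pm\vec s$
is conjugate to $\beta_s^{\pm1}$.

In particular, for each edge $\langle x,y\rangle$ of $\DD$ there is a basis
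$(X,Y)$ of $\pi_1(T)$ representing $\beta_x$ and $\beta_y$.
The primitive elements $XY$ and $XY^{-1}$ then represent the loops
whose slopes are the two opposite vertices.

\begin{lemma}\label{lem:orbit}
If $s'\in\RG{r}s$, then $\beta_{s'}$ is conjugate to $\beta_s^{\pm1}$ in $Q(r)$.
\end{lemma}

\begin{proof}
We may assume that $s'$ is the reflection of $s$ in an edge $\langle x,y\rangle$
with $x\in\{\infty,r\}$. Take $(X,Y)$ as above.
The automorphism $(X,Y)\mapsto(X^{-1},Y)$ sends $\beta_s$ to a primitive element
of class $\pm\vec{s'}$, hence to a conjugate of $\beta_{s'}^{\pm1}$.
It does not change the image of any element in $Q(r)$, because $X^2=1$ there.
\end{proof}

For an integer $m$, the map $(\xi,\eta)\mapsto(\xi,m\xi\pm\eta)$ induces
a homeomorphism of $T$. It acts on slopes by $g(s)=m\pm s$,
which is an automorphism of $\DD$ fixing $\infty$. Thus
\begin{equation}\label{eq:symmetry}
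g\RG{r}g^{-1}=\RG{g(r)},\qquad
Q(r)\cong Q(g(r))\ \text{ with }\ \beta_s\mapsto\beta_{g(s)}.
\end{equation}

\section{Markoff maps associated with 2-bridge links}\label{sec:markoff}

Throughout this section $0<r<1$.
Starting from $[x_0,y_0]=[0,1]$, let $z_k$ be the mediant of $x_k$ and $y_k$,
that is, the slope of $\vec x_k+\vec y_k$.
If $z_k\ne r$, let $[x_{k+1},y_{k+1}]$ be whichever of $[x_k,z_k]$ and $[z_k,y_k]$
contains $r$. The process stops with $z_n=r$ for some $n\ge0$. Put
\[
r_1=x_n,\qquad r_2=y_n,\qquad I_1=[0,r_1],\qquad I_2=[r_2,1].
\]
Each $\langle x_k,y_k\rangle$ is an edge of $\DD$, and so are
$\langle r_1,r\rangle$ and $\langle r_2,r\rangle$.
When we evaluate a function on an interval or an arc,
only its points in $\QQQ$ are meant.

The \emph{Markoff map} of a representation $\rho:\pi_1(T)\to\SL(2,\RR)$
is the function $\phi(s)=\tr\rho(\beta_s)$ on $\QQQ$.
It is well defined because traces in $\SL(2,\RR)$ are invariant
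under conjugation and inversion. The heart of the paper is the following theorem.

\begin{theorem}\label{thm:key}
For each $i\in\{1,2\}$, there is a representation $\rho:\pi_1(T)\to\SL(2,\RR)$
whose Markoff map satisfies $\phi(\infty)=\phi(r)=0$ and $\phi>2$ on $I_i$.
\end{theorem}

We need two identities and one lemma.
Let $\langle x,y\rangle$ be an edge with opposite vertices $z$ and $z'$.
The identity $\tr MN+\tr MN^{-1}=\tr M\tr N$ in $\SL(2,\RR)$ gives
\begin{equation}\label{eq:edge}
\phi(z)+\phi(z')=\phi(x)\phi(y).
\end{equation}
Furthermore, the number
\begin{equation}\label{eq:invariant}
\mu=\phi(x)^2+\phi(y)^2-\phi(z)\phi(z')
\end{equation}
does not depend on the edge. Indeed, by \eqref{eq:edge} it equals
$\phi(x)^2+\phi(y)^2+\phi(z)^2-\phi(x)\phi(y)\phi(z)$,
so it is the same for the three edges of any triangle.

\begin{lemma}\label{lem:growth}
If $\phi>2$ at both ends of an edge $\langle x,y\rangle$, then $\phi>2$
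on at least one of the two arcs of $\RR\cup\{\infty\}$ bounded by $x$ and $y$.
\end{lemma}

\begin{proof}
Name the opposite vertices so that $\phi(z)\ge\phi(z')$. By \eqref{eq:edge},
\[
\phi(z)\ge\tfrac12\phi(x)\phi(y)>\max\{\phi(x),\phi(y)\}>2 .
\]
The vertices opposite to $\langle x,z\rangle$ are $y$ and a new vertex $w$, and
\[
\phi(w)=\phi(x)\phi(z)-\phi(y)>2\phi(z)-\phi(y)>\phi(y).
\]
So $\phi>2$ at both ends of $\langle x,z\rangle$, and the larger opposite value
is at the new vertex. The same holds for $\langle y,z\rangle$.
Repeating this step, we reach every vertex of the arc containing $z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
The homeomorphism of $T$ inducing $s\mapsto1-s$ carries $I_2$ for the slope $r$
to $I_1$ for the slope $1-r$. So it is enough to treat $i=1$.
For $\tau\in\RR$, choose $c>0$ with $c-c^{-1}=\tau$, and set
\[
\rho_\tau(A)=\begin{pmatrix}0&c\\-c^{-1}&0\end{pmatrix},\qquad
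\rho_\tau(B)=\begin{pmatrix}2&1\\1&1\end{pmatrix}.
\]
Since $AB$ represents $\beta_1$, the Markoff map $\phi_\tau$ of $\rho_\tau$ satisfies
\[
\phi_\tau(\infty)=0,\qquad\phi_\tau(0)=3,\qquad\phi_\tau(1)=\tau,
\qquad\mu=9+\tau^2 .
\]
By \eqref{eq:edge}, each $\phi_\tau(s)$ is a polynomial in $\tau$.

Put $z_{-1}=1$, so that $z_{k-1}$ is an endpoint of $[x_k,y_k]$ for $0\le k\le n$.
The vertices opposite to $\langle x_k,y_k\rangle$ are $z_k$ and a vertex $z_k'$.
Here $z_0'=\infty$, and for $k\ge1$ the vertex $z_k'$ is the discarded endpoint of
$[x_{k-1},y_{k-1}]$. Thus all of $x_k,y_k,z_k,z_k'$ lie in the finite set
\[
V=\{\infty,0,z_{-1},z_0,\dots,z_n\}.
\]
The set of those $\tau$ for which $\phi_\tau\ge0$ on $V$ is closed.
It lies in $[0,\infty)$ because $\phi_\tau(1)=\tau$.
It contains $3$, because Lemma~\ref{lem:growth} and $\phi_3(\infty)=0$
give $\phi_3>2$ on $[0,1]$.
Let $\tau$ be its least element, and write $\rho=\rho_\tau$ and $\phi=\phi_\tau$.

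\medskip\noindent
{\bf Claim 1.} $\phi(r)=0$.
\smallskip

Some $\phi(z_j)$ with $-1\le j\le n$ vanishes, for otherwise $\tau$ could be lowered.
If $\phi(z_{k-1})=0$ and $k\le n$, then \eqref{eq:edge} for the edge
$\langle x_k,y_k\rangle$ gives $\phi(z_k)+\phi(z_k')=0$.
Both terms are non-negative, so $\phi(z_k)=0$.
By induction, $\phi(r)=\phi(z_n)=0$.

\medskip\noindent
{\bf Claim 2.} \emph{$\phi(x_k)>2$ for $0\le k\le n$.}
\smallskip

The numbers $\phi(x_k)$ and $\phi(y_k)$ are non-negative,
and \eqref{eq:invariant} gives
\[
\phi(x_k)^2+\phi(y_k)^2=9+\tau^2+\phi(z_k)\phi(z_k')>8 .
\]
So at least one of them exceeds $2$.
They cannot both exceed $2$, by Lemma~\ref{lem:growth}:
one of the arcs bounded by $x_k$ and $y_k$ contains $r$,
the other contains $\infty$, and $\phi$ vanishes at both points.
Hence exactly one of them exceeds $2$.
For $k=0$ it is $\phi(x_0)=3$.
If $\phi(x_k)>2\ge\phi(y_k)$ and $k<n$, then either $x_{k+1}=x_k$ or $y_{k+1}=y_k$,
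and in both cases it follows that $\phi(x_{k+1})>2\ge\phi(y_{k+1})$.
This proves the claim.

\medskip
Finally, $0=x_0\le x_1\le\dots\le x_n=r_1$.
If $x_k\ne x_{k+1}$, then $x_{k+1}=z_k$, so $\langle x_k,x_{k+1}\rangle$ is an edge.
Claim~2, Lemma~\ref{lem:growth} and $\phi(\infty)=0$ then give
$\phi>2$ on $[x_k,x_{k+1}]$. These intervals, together with the point $0$, cover $I_1$.
\end{proof}

\begin{example}
For the figure-eight knot, $r=2/5$ and $I_1=[0,1/3]$.
The values of $\phi_\tau$ at $1$, $1/2$, $1/3$, $2/5$ are
$\tau$, $3\tau$, $8\tau$, $24\tau^2-3$.
The least $\tau$ making them all non-negative is $1/\sqrt8$.
There $\phi(2/5)=0$, while $\phi(0)=3$ and $\phi(1/3)=\sqrt8$ both exceed $2$.
\end{example}

\section{Proof of Main Theorem~\ref{main1}}\label{sec:proof}

It remains to move an arbitrary slope into the range covered by
Theorem~\ref{thm:key}.

\begin{lemma}\label{lem:reduction}
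If $0<r<1$, every $\RG{r}$-orbit in $\QQQ$ meets $I_1\cup I_2\cup\{\infty,r\}$.
Every $\RG{0}$-orbit in $\QQQ$ meets $\{\infty,0,1\}$.
\end{lemma}

\begin{proof}
Choose a slope $s$ of least denominator in the orbit, and suppose $s\ne\infty$.
The reflections in the edges ending at $\infty$ are the maps $s\mapsto2m-s$
with $m\in\ZZ$. They preserve denominators, so we may assume $0\le s\le1$.
If $s$ is not in the stated set, it lies strictly between $r$ and a Farey neighbor
$x$ of $r$, where $x\in\{r_1,r_2\}$ if $0<r<1$, and $x=1$ if $r=0$.
Then $\vec s=l\vec r+m\vec x$ with positive integers $l$ and $m$.
The reflection in $\langle r,x\rangle$ belongs to $\RG{r}$ and takes $s$
to the slope of $-l\vec r+m\vec x$.
This slope has a smaller denominator, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main1}]
By Lemma~\ref{lem:transfer}, we must show that $\beta_s^2=1$ in $Q(r)$
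exactly when $s\in\RG{r}\{\infty,r\}$.
The if part follows from Lemma~\ref{lem:orbit}.
For the only if part, let $s\notin\RG{r}\{\infty,r\}$.
By \eqref{eq:symmetry}, we may assume that $0<r<1$, $r=0$ or $r=\infty$.

Suppose $0<r<1$. By Lemmas~\ref{lem:orbit} and~\ref{lem:reduction},
we may assume $s\in I_i$ for some $i$. Take $\rho$ as in Theorem~\ref{thm:key}.
A matrix of trace $0$ in $\SL(2,\RR)$ has square $-I$,
so $\rho$ induces a homomorphism $Q(r)\to\PSL(2,\RR)$.
Since $\tr\rho(\beta_s^2)=\phi(s)^2-2>2$, the image of $\beta_s^2$ is nontrivial.

Suppose $r=0$. By the same two lemmas, we may assume $s=1$.
Then $\beta_s=AB$ has infinite order in the infinite dihedral group
$Q(0)=\langle A,B\mid A^2,B^2\rangle$.

Suppose $r=\infty$. Then $s=q/p$ with $p>0$.
The homomorphism from $Q(\infty)=\langle A,B\mid A^2\rangle$ to $\ZZ$
given by $A\mapsto0$, $B\mapsto1$ takes $\beta_s^2$ to $\pm2p\ne0$.
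\end{proof}

\section{Relation with trace polynomials}\label{sec:polynomials}

By \eqref{eq:edge}, there are polynomials $P_s\in\ZZ[\xi,\eta]$ such that
$\phi(s)=P_s(\phi(0),\phi(1))$ for every Markoff map with $\phi(\infty)=0$.
Chesebro \cite{Ch} uses them to describe the character varieties of 2-bridge knots.
Our argument shows that they already detect the slopes outside
$\RG{r}\{\infty,r\}$.

\begin{corollary}
If $0<r<1$ and $s\notin\RG{r}\{\infty,r\}$, then there is a point of $\RR^2$
at which $P_r=0$ and $|P_s|>2$. In particular, $P_r$ does not divide $P_s$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:reduction}, the orbit of $s$ contains a slope $s_0$ in some $I_i$.
Take $\rho$ as in Theorem~\ref{thm:key}.
Since it induces a homomorphism $Q(r)\to\PSL(2,\RR)$,
Lemma~\ref{lem:orbit} gives $|\phi(s)|=\phi(s_0)>2$.
So $(\phi(0),\phi(1))$ is the required point.
\end{proof}

\end{document}
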